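# Periods of coassociative torus fibrations, closed $G_2$ and Type IIA structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cohomology classes of closed $G_2$ structures with a coassociative torus fibration, assuming no symmetry. On $T^7$ we show that the class contains a flat $G_2$ structure whenever the hypersymplectic triples of the fibres can be deformed to their mean. As an application, every Type IIA structure on $T^6$ with a non-singular special Lagrangian fibration is cohomologous to a flat Calabi-Yau structure.

## §0. Introduction

Closed $G_2$ structures are the starting point of two general approaches to holonomy $G_2$: Hitchin's variational problem [15] and Bryant's Laplacian flow [3]. Both work in a fixed class of $H^3$, so it is a basic problem to decide which classes contain a closed $G_2$ structure. For coclosed $G_2$ structures and for closed split $G_2$ structures there is no restriction on the class, by the $h$-principles of Crowley-Nordström [4] and Mayther [17]. For closed $G_2$ structures the problem is open, already on $S^7$ (see [11]). On the torus it takes the following form:

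*Is every closed $G_2$ structure on $T^7$ cohomologous to a flat one?*

Equivalently, is the mean of a periodic closed $G_2$ form again a $G_2$ form? This is necessary for the Laplacian flow to converge. It is not a formal matter, since the set of $G_2$ forms is not convex. Structures with three or more commuting symmetries are studied in [2], [10], [19] and [20]. We know of no published restriction on the class with less symmetry.

We shall answer the question for coassociative torus fibrations, in Donaldson's setting [6]. Each fibre carries a hypersymplectic triple. We call the structure *deformable* if this family of triples can be deformed to its mean (Definition 1-5). The deformation is not required to consist of $G_2$ structures. Let $\mu$ be the volume density of the orthogonal complement of the fibres, and let $\bar\varphi$ be the mean of $\varphi$.

**Theorem 1-6.** *Let $\varphi$ be a deformable closed $G_2$ structure on $T^3\times T^4$ whose fibres $\{x\}\times T^4$ are coassociative. Then $\bar\varphi$ is a $G_2$ form, so that $[\varphi]$ contains a flat $G_2$ structure. Further, if $T^3$ has volume one,*
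$$\mu_{\bar\varphi}\ \ge\ \int_{T^3}\min_{y\in T^4}\mu_\varphi(x,y)\,dx .$$

It follows that the parametric $h$-principle fails for closed $G_2$ structures with a given coassociative fibration (Corollary 1-7). There is a similar theorem for torus bundles with monodromy (Theorem 1-8).

For the Type IIA structures of Fei-Phong-Picard-Zhang [9], deformability is automatic and we obtain an unconditional result.

**Theorem 4-1.** *Let $\omega$ be a symplectic form on $T^6$ and $\rho$ a closed definite $3$ form tamed by $\omega$. Suppose that both vanish on the fibres of a submersion onto a $3$ manifold, with connected fibres. Then, after a diffeomorphism, $\omega$ is constant and $\rho$ is cohomologous to a constant definite form $\bar\rho$ tamed by $\omega$. If $\omega\wedge\rho=0$, then $(\omega,\bar\rho)$ is a flat Calabi-Yau structure.*

The question above remains open for structures without a coassociative fibration. We also do not prove that every fibred structure is deformable.

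Our method is to construct sections which solve the Fueter equation, the adiabatic form of the associative equation. The closedness of $\varphi$ gives an energy identity. For hyperkähler targets this identity is familiar from Hohloch-Noetzel-Salamon [16], and solutions for flat targets are obtained there and by Ginzburg-Hein [13]. In our situation the principal part of the equation depends on the unknown section, and we have no regularity theory. We show that the identity alone gives both an a priori bound and compactness in $H^1$. This is enough for the continuation principle of Furi-Martelli-Vignoli [12], which we prove in the form we need.

In section 1 we give the linear algebra and state the theorems. In section 2 we construct weak Fueter sections. Section 3 contains the proofs of the theorems on periods. In section 4 we discuss Type IIA structures.

## §1. Fibred closed $G_2$ structures

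Let $U$ be an oriented $3$ dimensional vector space with a positive basis $e_1,e_2,e_3$ and dual basis $dx^i$. Let $V$ be a $4$ dimensional vector space. A $3$ form $\varphi$ on $U\oplus V$ is *fibred* if $\varphi|_V=0$. It is then written as
$$\varphi=\lambda\,dx^{123}+\sum_{\rm cyc} b_i\wedge dx^j\wedge dx^k+\sum_i dx^i\wedge\omega_i ,$$
where $b_i\in V^*$ and $\omega_i\in\wedge^2V^*$. We call $(\lambda,b,\omega)$ the *coefficients* of $\varphi$ and $\omega=(\omega_1,\omega_2,\omega_3)$ its *triple*.

For $A\in{\rm Hom}(U,V)$ put $A_i=Ae_i$. The value of $\varphi$ on the graph of $A$ is
$$p(A)=\lambda+\sum_i b_i(A_i)+q(A),\qquad q(A)=\sum_{\rm cyc}\omega_i(A_j,A_k).$$
The polynomial $p$ determines $\varphi$.

In coordinates $y^0,\dots,y^3$ on $V$ put $\kappa_i=dy^0\wedge dy^i+dy^j\wedge dy^k$, for cyclic $(i,j,k)$. A *$G_2$ form* is an element of the ${\rm GL}(7,\mathbb R)$ orbit of $dx^{123}-\sum dx^i\wedge\kappa_i$.

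**Definition 1-1 (definite and positive triples).** A triple is *definite* if the matrix $(\omega_i\wedge\omega_j)$ is definite. The $\omega_i$ then span the self-dual forms of a metric on $V$. Hence $\omega_i=-\kappa_i$ in suitable bases of $U$ and $V$. The triple is *positive* if this basis of $U$ can be taken positively oriented.

Fix a volume element $\nu$ on $V$ and write $\omega_i\wedge\omega_j=G_{ij}\nu$. For a definite triple we define
$$\mathcal D:{\rm Hom}(U,V)\to V^*,\qquad \mathcal DA=\sum_{i,j}G^{ij}\,\omega_j(A_i,\cdot\,),$$
where $(G^{ij})$ is the inverse matrix. This map is independent of the basis of $U$.

**Lemma 1-2.** *Let $\varphi$ be a fibred form with positive triple.*

(1) *The form $q$ has signature $(8,4)$. Hence there are unique $\mu\in\mathbb R$ and $H\in{\rm Hom}(U,V)$, depending smoothly on $\varphi$, such that*
$$p(A)=\mu+q(A-H).$$

(2) *$\varphi$ is a $G_2$ form if and only if $\mu>0$.*

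(3) *$q$ is positive definite on $\ker\mathcal D$, and $\mathcal D(\xi\otimes v)\neq0$ for non-zero $\xi\in U^*$ and $v\in V$.*

(4) *On a compact set of positive triples there are constants $c,C>0$ such that*
$$c|A|^2\le q(A)+C|\mathcal DA|^2 .$$

*Proof.* We may assume $\omega_i=-\kappa_i$. Write $\kappa_i(v,w)=\langle I_iv,w\rangle$, so that $I_1I_2=I_3$. Then $\mathcal DA$ is a non-zero multiple of $\langle\sum I_iA_i,\cdot\,\rangle$, and
$$2q(A)=\sum_i|A_i|^2-\Big|\sum_i I_iA_i\Big|^2 .$$
So $q$ is positive definite on the $8$ dimensional space $\ker\mathcal D$, and negative definite on $\{A_i=I_iv: v\in V\}$. Also $\sum\xi_iI_i$ is invertible for $\xi\ne0$. This proves (1) and (3).

The shear $(x,y)\mapsto(x,y+Hx)$ pulls $\varphi$ back to $\mu\,dx^{123}-\sum dx^i\wedge\kappa_i$. If $\mu>0$, rescaling $x$ and $y$ gives the standard form. Conversely, for the sheared form, $(i_v\varphi)^2\wedge\varphi$ equals $6\mu\,dx^{123}dy^{0123}$ for $v=e_1$ and $6\,dx^{123}dy^{0123}$ for $v=\partial/\partial y^0$. For a $G_2$ form this quadratic expression is definite, so $\mu>0$.

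If (4) fails, there are triples and unit vectors $A_n$ with $q_n(A_n)+n|\mathcal D_nA_n|^2\le1/n$. A limit satisfies $\mathcal DA=0$ and $q(A)\le0$, contrary to (3). ∎

Reversing the orientation of $U$ changes the sign of $q$. Hence a definite triple is positive for exactly one orientation, which is locally constant in the triple. We always use this orientation. Shears change neither the triple nor $\mu$.

*Remark.* Fibred $G_2$ forms do not form a convex set, even for a fixed triple. The average of the two polynomials $\mu+q(A\pm H)$ is $\mu+q(H)+q(A)$, and $q(H)$ can be less than $-\mu$.

A $3$ form on a bundle with $4$ dimensional fibres over a $3$ manifold $B$ is *fibred* if it vanishes on the fibres. For a $G_2$ structure this means that the fibres are coassociative. We fix a Riemannian metric on $B$ and use its volume form to regard $p$, $q$ and $\mu$ as functions.

Let $B$ be closed, connected and oriented. Let $E\to B$ be a vector bundle of rank $4$ with a flat connection $\nabla$ and an auxiliary bundle metric. The connection splits $TE$, so a fibred form on $E$ has coefficients at every point. We call it *semi-flat* if they are constant along each fibre.

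**Definition 1-3 (admissible families).** A smooth family $\Phi_t$, $t\in[0,1]$, of closed fibred $3$ forms on $E$ is *admissible* if:

(a) the coefficients and their $t$ derivatives are bounded on $[0,1]\times E$;

(b) the triples lie in a compact set of positive triples;

(c) $\Phi_0$ is semi-flat.

The triples orient $E$, and we take $\nu$ to be the metric volume element. For a section $u$ we write $\mu_t(u)$, $H_t(u)$, $\mathcal D_t(u)$ and $q_{t,u}$ for the data of $\Phi_t$ at the points $u(x)$. In section 2 we shall prove the following.

**Theorem 1-4 (weak Fueter sections).** *Suppose that $E$ has no non-zero parallel section and that $\Phi_t$ is admissible. Then there is $u\in H^1(B,E)$ with*
$$\mathcal D_1(u)\big(\nabla u-H_1(u)\big)=0 .$$
*It satisfies $\int_B\Phi_1\ge\int_B\mu_1(u)$, where the left side is the period on the zero section.*

Next let $T^3=U/L$ and $T^4=V/\Lambda$ for arbitrary lattices $L$ and $\Lambda$. The mean $\bar\varphi$ of a closed form $\varphi$ on $T^3\times T^4$ is the constant form in its class.

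**Definition 1-5 (deformable structures).** A closed fibred form $\varphi$ on $T^3\times T^4$ is *deformable* if there is a smooth path $\varphi_s$ of closed fibred forms with definite triples such that $\varphi_0$ is constant, $\varphi_1=\varphi$, and the triple of $\bar\varphi_s$ is independent of $s$.

*Remark.* No sign condition is imposed on $\mu$. Deformability depends only on the triples, because two closed fibred forms with the same triples are joined by a linear path. It holds if the triples lie in a convex set of definite triples. In general it is a version for families of Donaldson's conjecture on hypersymplectic structures [5]. A proof of that conjecture for a single triple is given in the preprint [18], which we do not use.

In section 3 we shall prove the following.

**Theorem 1-6.** *Let $\varphi$ be a deformable fibred closed $G_2$ structure on $T^3\times T^4$. Then $\bar\varphi$ is a $G_2$ form, and*
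$$\mu_{\bar\varphi}\ \ge\ \frac1{{\rm vol}(T^3)}\int_{T^3}\min_{y}\mu_\varphi(x,y)\,dx\ >0 .$$

The first inequality is an equality when $\varphi$ is constant.

**Corollary 1-7.** *Let $a_\tau\in H^3(T^7)$ be the class of $\tau\,dx^{123}-\sum dx^i\wedge\kappa_i$. There is no smooth family of fibred closed $G_2$ structures $\varphi_\tau\in a_\tau$, $\tau\in[0,1]$, with $\varphi_1$ constant.*

The pairs $(\varphi_1,a_\tau)$ form a family of formal solutions. Thus the parametric $h$-principle with prescribed classes fails for fibred closed $G_2$ structures.

**Theorem 1-8.** *Let $M=E/\Lambda$, where $\Lambda$ is a parallel lattice and $E$ has no non-zero parallel section. Let $\varphi$ be a fibred closed $G_2$ structure on $M$. Suppose that it is joined to a semi-flat form by a smooth path of closed fibred forms with definite triples. Then every smooth section $\sigma$ of $M$ satisfies*
$$\int_B\sigma^*\varphi\ \ge\ \int_B\min_{\rm fibre}\mu_\varphi\ >0 .$$
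*In particular $\varphi$ is not exact.*

## §2. Weak Fueter sections

### §2-0 Preliminary results

**Lemma 2-0-1.** *Let $a$ be a bounded continuous field of linear maps on $E$. If $u_n\to u$ and $f_n\to f$ in $L^2$, then $a(u_n)f_n\to a(u)f$ in $L^2$. If $u_n\to u$ in $L^2$ and $g_n\rightharpoonup0$ weakly in $L^2$, then $a(u_n)g_n\rightharpoonup0$.*

*Proof.* Every subsequence of $u_n$ has a subsequence converging almost everywhere. So the first claim follows by dominated convergence. The second follows by applying the first to the transpose of $a$. ∎

Consider a separable Hilbert space with an orthonormal basis. Let $P_k$ be the projection onto the orthogonal complement of the first $k$ basis vectors. The Hausdorff measure of non-compactness of a non-empty bounded set $S$ is
$$\chi(S)=\lim_{k\to\infty}\ \sup_{z\in S}\|P_kz\| .$$
It is monotone, and it is subadditive for sums of sets. It is unchanged on passing to the closed convex hull. It vanishes exactly on relatively compact sets.

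**Lemma 2-0-2.** *If $z_n\in S$ and $z_n\rightharpoonup z$, then $\limsup\|z_n-z\|\le\chi(S)$. There is such a sequence with $\|z_n-z\|\to\chi(S)$.*

*Proof.* For each $k$,
$$\limsup\|z_n-z\|=\limsup\|P_k(z_n-z)\|\le\sup_{z'\in S}\|P_kz'\|+\|P_kz\| .$$
Letting $k\to\infty$ gives the first claim.

For the second, choose $z_k\in S$ with $\|P_kz_k\|\ge\chi(S)-1/k$ and pass to a subsequence with a weak limit $z$. Then $\|z_k-z\|\ge\|P_kz_k\|-\|P_kz\|$, and the last term tends to zero. ∎

### §2-1 The energy identity

For the rest of this section we assume the hypotheses of Theorem 1-4. Put $W=H^1(B,E)$ and $Y=L^2(B,E^*)$. We define
$$\delta_t(u)=\nabla u-H_t(u),\qquad F_t(u)=\mathcal D_t(u)\,\delta_t(u).$$
By admissibility, $\mu_t$, $H_t$, $\mathcal D_t$, the coefficients of $q_t$, and their $t$ derivatives are bounded. By Lemma 2-0-1 each $F_t:W\to Y$ is continuous.

Since $E$ has no non-zero parallel section, Rellich's theorem gives
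$$\|u\|_W\le C\|\nabla u\|_{L^2}.\tag{2-1-1}$$
All constants in this section are independent of $s,t\in[0,1]$.

**Proposition 2-1-1.** *For every $u\in W$,*
$$\int_B q_{t,u}\big(\delta_t(u)\big)=\int_B\Phi_t-\int_B\mu_t(u).\tag{2-1-2}$$

*Proof.* For smooth $u$, Lemma 1-2 (1) gives
$$u^*\Phi_t=\big(\mu_t(u)+q_{t,u}(\delta_t(u))\big)\,{\rm vol}_B .$$
The form $\Phi_t$ is closed and $u$ is homotopic to the zero section, so (2-1-2) holds. Both sides are continuous on $W$ by Lemma 2-0-1, and smooth sections are dense. ∎

**Proposition 2-1-2.** *For every $u\in W$,*
$$\|u\|_W\le C\big(1+\|F_t(u)\|_Y\big),\tag{2-1-3}$$
$$\|F_t(u)-F_s(u)\|_Y\le C|t-s|\big(1+\|u\|_W\big).\tag{2-1-4}$$

*Proof.* The right side of (2-1-2) is bounded independently of $u$. Hence Lemma 1-2 (4) gives
$$\|\delta_t(u)\|_{L^2}^2\le C\big(1+\|F_t(u)\|_Y^2\big).$$
Since $H_t$ is bounded, (2-1-1) yields (2-1-3). The bounds on the $t$ derivatives of $\mathcal D_t$ and $H_t$ give (2-1-4). ∎

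### §2-2 Compactness

The next proposition takes the place of elliptic regularity.

**Proposition 2-2-1.** *For every non-empty bounded set $S\subset W$,*
$$\chi(S)\le C\,\chi\big(F_t(S)\big),\tag{2-2-1}$$
$$\chi\big((F_t-F_s)(S)\big)\le C|t-s|\,\chi(S).\tag{2-2-2}$$

*Proof.* Let $u_n\rightharpoonup u$ in $W$ and put $w_n=u_n-u$. Then $u_n\to u$ in $L^2$, and
$$\delta_t(u_n)=\nabla w_n+e_n,\qquad e_n=\nabla u-H_t(u_n)\to\delta_t(u)\quad\text{in }L^2 .$$
By Lemma 2-0-1,
$$F_t(u_n)-F_t(u)=\mathcal D_t(u_n)\nabla w_n+o(1)\quad\text{in }Y,\tag{2-2-3}$$
and therefore $F_t(u_n)\rightharpoonup F_t(u)$.

Write $q_n$ for $q_{t,u_n}$ and also for its polarization. Then
$$\int q_n(\delta_t(u_n))=\int q_n(\nabla w_n)+2\int q_n(\nabla w_n,e_n)+\int q_n(e_n).$$
By Lemma 2-0-1 the middle term tends to zero and the last term tends to $\int q_{t,u}(\delta_t(u))$. By (2-1-2) the left side has this same limit, because $\int\mu_t(u_n)\to\int\mu_t(u)$. Hence
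$$\int q_n(\nabla w_n)\to0 .$$
Apply Lemma 1-2 (4) to $\nabla w_n$, and use (2-1-1) and (2-2-3). We obtain
$$\limsup\|u_n-u\|_W\le C\limsup\|F_t(u_n)-F_t(u)\|_Y .$$
Now choose $u_n\in S$ with $\|u_n-u\|_W\to\chi(S)$. Lemma 2-0-2 gives (2-2-1).

For (2-2-2) put $R=F_t-F_s$. Choose $u_n\in S$ such that $R(u_n)\rightharpoonup z$ and $\|R(u_n)-z\|_Y\to\chi(R(S))$. After passing to a subsequence, $u_n\rightharpoonup u$, and so $z=R(u)$. By (2-2-3),
$$R(u_n)-R(u)=(\mathcal D_t-\mathcal D_s)(u_n)\nabla w_n+o(1).$$
The upper limit of its norm is at most $C|t-s|\chi(S)$, by Lemma 2-0-2. ∎

### §2-3 The continuation

Following [12], we call $F_t$ *stably solvable* if $F_t(u)=K(u)$ has a solution for every continuous map $K:W\to Y$ with relatively compact image. Taking $K$ constant, we see that such a map is surjective.

**Lemma 2-3-1.** *$F_0$ is stably solvable.*

*Proof.* Since $\Phi_0$ is semi-flat, $F_0(u)=\mathcal Lu-f$. Here $f$ is smooth and $\mathcal L=\mathcal D_0\nabla$ is a linear differential operator with smooth coefficients. It is elliptic by Lemma 1-2 (3).

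If $\mathcal Lu=0$, then (2-1-3) bounds all multiples of $u$, so $u=0$. An elliptic differential operator on a closed manifold of odd dimension has index zero [1]. Hence $\mathcal L:W\to Y$ is an isomorphism. Schauder's fixed point theorem now applies to $u\mapsto\mathcal L^{-1}(f+K(u))$. ∎

Fix $C\ge1$ for which (2-1-3), (2-1-4), (2-2-1) and (2-2-2) all hold.

**Lemma 2-3-2.** *If $F_s$ is stably solvable and $|t-s|\le1/(2C^2)$, then $F_t$ is stably solvable.*

*Proof.* Given $K$, put $G=K+F_s-F_t$. We must solve $F_s(u)=G(u)$.

Let $k=\sup_u\|K(u)\|_Y$. Let $Q_0\subset Y$ be the closed ball of radius $r=2k+2$ about the origin. If $F_s(u)\in Q_0$, then (2-1-3) and (2-1-4) give
$$\|G(u)\|_Y\le k+\frac{1+C(1+r)}{2C}\le k+1+\frac r2=r .$$
We define inductively
$$Q_{j+1}=\overline{\rm conv}\ G\big(F_s^{-1}(Q_j)\big).$$
These sets are non-empty because $F_s$ is surjective. They decrease because $Q_1\subset Q_0$.

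The sets $F_s^{-1}(Q_j)$ are bounded by (2-1-3). So Proposition 2-2-1 gives
$$\chi(Q_{j+1})\le C|t-s|\,\chi\big(F_s^{-1}(Q_j)\big)\le\tfrac12\chi(Q_j).$$
The intersection $Q=\bigcap Q_j$ is non-empty by weak compactness. It is closed and convex, and $\chi(Q)=0$, so it is compact. By construction, $G(F_s^{-1}(Q))\subset Q$.

Let $\pi:Y\to Q$ be the nearest point projection. Since $F_s$ is stably solvable, there is $u$ with $F_s(u)=\pi G(u)$. Then $F_s(u)\in Q$, so $G(u)\in Q$. Hence $F_s(u)=G(u)$. ∎

*Proof of Theorem 1-4.* By Lemma 2-3-1 and finitely many applications of Lemma 2-3-2, $F_1$ is stably solvable. Thus $F_1(u)=0$ for some $u\in W$. By Lemma 1-2 (3), $q_{1,u}(\delta_1(u))\ge0$ almost everywhere. The inequality now follows from (2-1-2). ∎

## §3. Proof of theorems

### §3-1 Torus bundles with monodromy

*Proof of Theorem 1-8.* Pull back the given path by the map $E\to M$, $v\mapsto\sigma(x)+v$. The differential of this map is a shear. So it preserves the triples and $\mu$, and it takes semi-flat forms to semi-flat forms.

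Since $M$ is compact, we obtain an admissible family. The period of $\Phi_1$ on the zero section is $\int_B\sigma^*\varphi$. Theorem 1-4 and Lemma 1-2 (2) give the result. ∎

### §3-2 The torus

On $T^3\times T^4$ there are parallel sections, so Theorem 1-4 does not apply directly. We shall place a large piece of the universal cover in a bundle with monodromy $-1$.

*Proof of Theorem 1-6.* Let $\varphi_s$ be as in Definition 1-5. Replacing $\varphi_s$ by $\varphi_s-\bar\varphi_s+\bar\varphi$ does not change its triples. So we may assume that $\bar\varphi_s=\bar\varphi=\varphi_0$. In particular $\bar\varphi$ has a positive triple, and $\mu_{\bar\varphi}$ and $H_{\bar\varphi}$ are defined.

By Hodge theory, $\varphi_s=\bar\varphi+d\beta_s$, where $\beta_s$ is smooth in $s$ and $\beta_0=0$. We lift these forms to $U\oplus V$ and pull them back by the fixed shear $g(x,y)=(x,y+H_{\bar\varphi}x)$. Then
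$$g^*\varphi_s=\Psi+d\gamma_s,\qquad \Psi=\mu_{\bar\varphi}\,dx^{123}+\sum_i dx^i\wedge\bar\omega_i,\qquad\gamma_s=g^*\beta_s .$$
The forms $\gamma_s$ and all their derivatives, including those in $s$, are bounded. The form $\Psi$ is invariant under translations and under $y\mapsto-y$.

Let $R>w\ge1$. Put $D=[-R,R]^3$ and $D'=[-R+w,R-w]^3$. Choose a smooth function $h:D\to[0,1]$ with $h=1$ on $D'$, $h=0$ near $\partial D$, and $|dh|\le10/w$. On $D\times V$ we define
$$\Phi_t=\Psi+d\big(\gamma_{th(x)}\big)=\Big(g^*\varphi_s+t\,dh\wedge\frac{\partial\gamma_s}{\partial s}\Big)\Big|_{s=th(x)} .$$
These forms are closed. They are fibred because $dh$ vanishes on $V$. Their coefficients, and the $t$ derivatives of these, are bounded independently of $R$.

The triples of $\Phi_t$ lie within $O(1/w)$ of the triples of the $\varphi_s$, which form a compact set of positive triples. We fix $w$, independently of $R$, so large that the triples of $\Phi_t$ lie in a fixed compact set of positive triples. Then $|\mu_1|\le C_0$, with $C_0$ independent of $R$.

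Now identify opposite faces of $D\times V$ by translation, composed with $y\mapsto-y$ for the faces $x^1=\pm R$. We obtain a flat bundle $E$ over $B=\mathbb R^3/(2R\mathbb Z)^3$ with no non-zero parallel section. Near the faces $\Phi_t=\Psi$, so the $\Phi_t$ define smooth forms on $E$. Since $\Phi_0=\Psi$, this family is admissible.

By Stokes' theorem the period of $\Phi_1$ on the zero section is $(2R)^3\mu_{\bar\varphi}$. Over $D'$ we have $\Phi_1=g^*\varphi$. Thus $\mu_1(x,y)\ge m(x)$ there, where
$$m(x)=\min_{y\in T^4}\mu_\varphi(x,y).$$
Theorem 1-4 now gives
$$(2R)^3\mu_{\bar\varphi}\ \ge\ \int_{D'}m\,dx-C_0\,{\rm vol}(D\setminus D').$$
The last term is $O(R^2)$. We divide by $(2R)^3$ and let $R\to\infty$. Since $m$ is continuous and periodic, $\mu_{\bar\varphi}$ is at least the mean of $m$.

By Lemma 1-2 (2), $m>0$. Hence $\mu_{\bar\varphi}>0$, and $\bar\varphi$ is a $G_2$ form by the same lemma. ∎

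*Proof of Corollary 1-7.* In such a family the triple of $\bar\varphi_\tau$ is independent of $\tau$. So the structure at $\tau=0$ is deformable. Its mean has $\mu=0$, which contradicts Theorem 1-6. ∎

## §4. Type IIA structures

A $3$ form $\rho$ in dimension $6$ is *definite* if it is equivalent to ${\rm Re}(dz^1\wedge dz^2\wedge dz^3)$. It then defines a complex structure $J$ up to sign. A $2$ form $\omega$ *tames* $\rho$ if, for one of the two signs, $\omega(v,Jv)>0$ for all $v\neq0$. We use the following fact [7, §2.1]:

(∗) *$\omega\wedge d\theta+\rho$ is a $G_2$ form if and only if $\rho$ is definite and tamed by $\omega$.*

A *Type IIA structure* is such a pair of closed forms with $\omega\wedge\rho=0$. A $3$ dimensional submanifold on which $\omega$ and $\rho$ vanish is *special Lagrangian*.

**Theorem 4-1.** *Let $\omega$ be a symplectic form on $N=T^6$ and $\rho$ a closed definite $3$ form tamed by $\omega$. Suppose that both vanish on the fibres of a submersion $N\to B$ onto a $3$ manifold, with connected fibres. Then, after a diffeomorphism, $\omega$ is constant and $\bar\rho$ is definite and tamed by $\omega$. If $\omega\wedge\rho=0$, then $(\omega,\bar\rho)$ is a flat Calabi-Yau structure.*

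*Proof.* We first put $\omega$ in normal form. We use the theory of action-angle coordinates [8]: the fibres $F$ are tori, and the groups $H_1(F,\mathbb Z)$ form a lattice in $T^*B$ which is locally spanned by closed $1$ forms.

The group $\pi_1(B)$ is the quotient of $\mathbb Z^6$ by the image of $\pi_1(F)=\mathbb Z^3$. An abelian fundamental group of a closed $3$ manifold has rank at most three [14]. Hence $H_1(F,\mathbb Z)\to H_1(N,\mathbb Z)$ is injective, and the monodromy is trivial.

So $B$ has a global coframe of closed forms $dx^i$ spanning the lattice. This identifies $B$ with a torus $U/L$. The flows which are $\omega$-dual to the $dx^i$ make $N$ a principal $T^3$ bundle over $B$. Its Chern class is torsion because $b_1(N)=6$. It vanishes because $H^2(B,\mathbb Z)$ is torsion free.

In a trivialization we have
$$\omega=\sum_i dx^i\wedge dy^i+\eta ,$$
where $\eta$ is a closed form on $B$. Write $\eta=\bar\eta+d(\sum\zeta_i\,dx^i)$ with $\bar\eta$ constant. Replacing $y^i$ by $y^i-\zeta_i$, we may assume that $\eta$, and hence $\omega$, is constant.

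By (∗), $\varphi=\omega\wedge d\theta+\rho$ is a closed $G_2$ structure on $B\times T^4$, where $T^4$ has coordinates $(y^1,y^2,y^3,\theta)$. It is fibred because $\omega$ and $\rho$ vanish on $F$. Its triple has the form
$$\omega_i=dy^i\wedge d\theta+\sum_j g_{ij}\,{*dy^j},$$
where $*dy^1=dy^2\wedge dy^3$ and so on cyclically. Therefore
$$\omega_i\wedge\omega_j=(g_{ij}+g_{ji})\,dy^{123}\wedge d\theta .$$

So the symmetric part of $(g_{ij})$ is definite, with the same sign everywhere on $N$. This condition is convex in $(g_{ij})$. Hence the path $\bar\varphi+s(\varphi-\bar\varphi)$ has definite triples, and $\varphi$ is deformable.

By Theorem 1-6, $\bar\varphi=\omega\wedge d\theta+\bar\rho$ is a $G_2$ form. By (∗), $\bar\rho$ is definite and tamed by $\omega$.

Finally, suppose that $\omega\wedge\rho=0$. Taking means gives $\omega\wedge\bar\rho=0$, so $\omega$ is of type $(1,1)$ for the complex structure of $\bar\rho$. Thus $\omega$ is a flat Kähler form and $\bar\rho$ is the real part of a parallel holomorphic volume form. ∎

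## References

[1] M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968).

[2] D. Baraglia, *Moduli of coassociative submanifolds and semi-flat $G_2$-manifolds*, J. Geom. Phys. 60 (2010).

[3] R. L. Bryant, *Some remarks on $G_2$-structures*, arXiv:math/0305124.

[4] D. Crowley and J. Nordström, *New invariants of $G_2$-structures*, Geom. Topol. 19 (2015).

[5] S. K. Donaldson, *Two-forms on four-manifolds and elliptic equations*, in Inspired by S. S. Chern, World Scientific, 2006.

[6] S. K. Donaldson, *Adiabatic limits of co-associative Kovalev-Lefschetz fibrations*, in Algebra, Geometry, and Physics in the 21st Century, Birkhäuser, 2017.

[7] S. K. Donaldson, *Remarks on $G_2$-manifolds with boundary*, arXiv:1802.09694.

[8] J. J. Duistermaat, *On global action-angle coordinates*, Comm. Pure Appl. Math. 33 (1980).

[9] T. Fei, D. H. Phong, S. Picard and X. Zhang, *Geometric flows for the Type IIA string*, Camb. J. Math. 9 (2021).

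[10] J. Fine and C. Yao, *Hypersymplectic 4-manifolds, the $G_2$-Laplacian flow, and extension assuming bounded scalar curvature*, Duke Math. J. 167 (2018).

[11] A. Fino and U. Fowdar, *Strong $G_2$-structures with torsion: a survey and new examples*, arXiv:2611.04460.

[12] M. Furi, M. Martelli and A. Vignoli, *Contributions to the spectral theory for nonlinear operators in Banach spaces*, Ann. Mat. Pura Appl. 118 (1978).

[13] V. L. Ginzburg and D. Hein, *Hyperkähler Arnold conjecture and its generalizations*, Internat. J. Math. 23 (2012).

[14] J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, 1976.

[15] N. Hitchin, *The geometry of three-forms in six and seven dimensions*, arXiv:math/0010054.

[16] S. Hohloch, G. Noetzel and D. Salamon, *Hypercontact structures and Floer homology*, Geom. Topol. 13 (2009).

[17] L. H. Mayther, *Relative h-principles for closed stable forms*, preprint, 2023.

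[18] OpenAI, *Deforming hypersymplectic four-manifolds to hyperkähler triples*, preprint, 2026, github.com/openai/math.

[19] F. Podestà and A. Raffero, *On the automorphism group of a closed $G_2$-structure*, arXiv:1801.06674.

[20] C. Yao and Z. Zhou, *Closed $G_2$-structures with $\mathbb T^3$-symmetry and hypersymplectic structures*, arXiv:2601.13747.
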